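\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rem}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}{Example}[section]

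\begin{document}
\title{Maxwell's Problem in the Flat Limit:\\ Quadratically Many Equilibria of Positive Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maxwell's problem asks how many equilibria the electric field of $n$ point charges can have. The value $(n-1)^2$ attributed to Maxwell is now known to be exceeded by five positive charges. For large $n$, however, the best configurations of positive charges in the literature are only known to have about $10n$ equilibria, and it has remained open whether positive charges can reach Maxwell's quadratic order at all.

We show that they can. For every $n\geq 10$ we construct $n$ positive charges in $\R^3$ with at least $(n+2)(n-3)/3$ non-degenerate equilibria. The same bound holds for every Riesz potential $\norm{\bx}^{-p}$ with $p>0$. For the Newtonian potential in $\R^d$ we obtain a lower bound of order $n^{\lceil d/2\rceil}$.

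The construction rests on the flat limit of kernel methods, in which a suitably amplified kernel expansion turns into a polynomial. We take two such limits at once. A short segment of charges supplies a polynomial of high degree whose critical points we may prescribe. Three distant regular polygons, whose limit is taken in the orbit space of their symmetry group, supply a quadratic trap that no harmonic function could provide, and replicate each critical point.
\end{abstract}

Few objects in classical physics are simpler than the potential
\[
V(\bx)=\sum_{i=1}^n \frac{q_i}{\norm{\bx-\ba_i}},\qquad q_i>0,
\]
of $n$ positive point charges, or point masses, in $\R^3$. Yet it is not known how many critical points, or \emph{equilibria}, this function can have. The question goes back to Maxwell \cite[\S 113]{maxwell}. Gabrielov, Novikov \& Shapiro \cite{gns} turned his discussion into the conjecture that a generic configuration has at most $(n-1)^2$ equilibria.

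The general upper bounds are exponential in $n$, while the examples fall far short of $n^2$. Edelsbrunner, Fillmore \& Oliveira \cite{efo} pointed out that the quadratic bound might not be tight and took up the search for lower bounds, reaching about $25n/7$ equilibria with unit charges. Arathoon, Ball \& Kvalheim \cite{abk} then found five positive charges with at least $24$ equilibria. This refutes the conjecture as stated, but iterating their construction gives only $10n-26$ equilibria for odd $n$. These works leave open whether positive charges can attain Maxwell's order of growth, or indeed any order beyond linear. We prove that the quadratic order is attained.

Our tool comes from approximation theory and statistics. A smooth kernel becomes ``flat'' when its argument is multiplied by a small number $\eps$, and Driscoll \& Fornberg \cite{df} discovered that kernel interpolation then tends to polynomial interpolation. In their study of Gaussian process regression, Barthelm\'e, Amblard, Tremblay \& Usevich \cite{batu} showed how the limit is governed by the growth of the amplitude. A power of $1/\eps$ selects a degree: polynomials of lower degree become free, the selected degree stays constrained, and higher degrees disappear. We use this mechanism to build potentials. Within electrostatics the closest precedent is \cite{abk}, where a triangle of charges and two charges on its axis are rescaled so that the potential tends to a quartic polynomial. The pairing of a polygon with axial charges is taken from there.

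The results are these.
\begin{enumerate}
\item For all $M\geq2$ and $K\geq1$ there are $3M+K$ positive charges in $\R^3$ with at least $2M(2K-1)$ non-degenerate equilibria. With $n$ charges this gives about $n^2/3$.
\item The same is true when $\norm{\bx}^{-1}$ is replaced by $\norm{\bx}^{-p}$, for any fixed $p>0$.
\item For the Newtonian potential in $\R^d$, $n$ positive charges can have at least a constant times $n^{\lceil d/2\rceil}$ non-degenerate equilibria.
\end{enumerate}

The construction is easiest to grasp by starting from a potential that cannot exist. Use cylindrical coordinates $(\rho,\theta,z)$, and let $r^2=\rho^2+z^2$. A unit charge in the quadratic trap $r^2/2$ has total potential $1/r+r^2/2$, which is critical on the whole unit sphere. Now split the charge into $K$ positive pieces along a short segment of the $z$-axis. After a slight adjustment of the trap, the effect on the sphere is described in the flat limit by a polynomial in $z$ of degree $2K$, whose lower coefficients are ours to choose. The sphere then breaks up into $2K-1$ horizontal circles of equilibria, at any heights we like.

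The trap is not harmonic, so no distant charges can produce it. However, it is the critical value with respect to $u$ of
\begin{equation}
\label{eq:informal}
\tfrac12 r^2-\tfrac32(z-u)^2=\left(\tfrac12\rho^2-z^2\right)+3zu-\tfrac32u^2 ,
\end{equation}
and the term in brackets \emph{is} harmonic. We show that \eqref{eq:informal} is the flat limit of three distant regular $M$-gons, provided that $u$ stands for a tiny multiple of $\rho^M\cos M\theta$ and is treated as a coordinate in its own right. Each critical point in the coordinates $(r,z,u)$ then corresponds to $2M$ equilibria in space, as long as its value of $u$ lies in the tiny range that $u$ really takes. Since the heights of the circles are free, we can put all of them in that range.

\subsubsection*{Organisation of the paper}

Section \ref{sec:background} fixes the notation and reviews the known bounds. The two flat limits are described in sections \ref{sec:crowns} and \ref{sec:needles}, and section \ref{sec:reduction} records what happens when a curve of critical points is perturbed. These ingredients are combined in section \ref{sec:main} for dimension three, and in section \ref{sec:higher} for higher dimensions. Section \ref{sec:conclusion} lists what remains open. The longer proofs are collected in the appendix.

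\section{Background on point charges and related bounds}
\label{sec:background}

Fix an exponent $p>0$. A configuration of $n$ positive charges in $\R^d$ consists of distinct points $\ba_1,\dots,\ba_n$ and strengths $q_1,\dots,q_n>0$. Its potential is
\begin{equation}
\label{eq:potential}
V(\bx)=\sum_{i=1}^n q_i\norm{\bx-\ba_i}^{-p}.
\end{equation}
The Newtonian case is $p=d-2$, and Maxwell's is $d=3$, $p=1$.

\begin{definition}[Equilibria]
An equilibrium is a point $\bx\notin\{\ba_1,\dots,\ba_n\}$ with $\nabla V(\bx)=0$. It is non-degenerate if the Hessian $\nabla^2V(\bx)$ is invertible, and its index is the number of negative eigenvalues of the Hessian. We write $N_{d,p}(n)$ for the supremum of the number of non-degenerate equilibria over all configurations of $n$ positive charges in $\R^d$.
\end{definition}

Morse theory gives $N_{3,1}(n)\geq n-1$ \cite{mc}, and the best lower bound we have found in the literature is the linear one of \cite{abk}. The first upper bound is due to \cite{gns}. It was lowered to $5\cdot 9^{3+n}$ by Zolotov \cite{zolotov} and to $2^n(3n-2)^3$ in \cite{efo}. Three positive charges have at most six non-degenerate equilibria \cite{gnns}. For the question of whether the set of all equilibria is finite, see \cite{eps}. The restriction of $V$ to a straight line has only $O(n)$ critical points \cite{bklnz,duan,oliveira}.

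There is a geometric reason to look at the order $n^{\lceil d/2\rceil}$. For a fixed generic configuration and $p$ large enough, equilibria correspond to certain cells of the Voronoi diagram \cite[Thm.~1.7]{gns}. Voronoi diagrams in $\R^d$ have $O(n^{\lceil d/2\rceil})$ cells \cite{klee}, and Edelsbrunner \& Pach \cite{ep} showed that this order is reached by the Betti numbers of unions of equal balls. In that correspondence $p$ depends on the configuration, so it gives no information about a fixed exponent such as $p=1$.

None of these results is needed in our proofs. Throughout, ``analytic'' means real-analytic, jointly in all the variables and parameters shown. Points of $\R^3$ are written $\bx=(\zeta,z)\in\C\times\R$, with $\zeta=\rho e^{\ii\theta}$ and $r=\norm{\bx}$. The integers $M\geq2$ and $K\geq1$ are fixed before any limit is taken.

\section{Polygons in the flat limit}
\label{sec:crowns}

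This section describes the distant part of the configuration, which is invariant under $\theta\mapsto\theta+2\pi/M$ and $\theta\mapsto-\theta$.

\begin{definition}[Rings and crowns]
Let $|H|<1$, $R=\sqrt{1-H^2}$ and $0\leq\psi<\pi$. The ring of height $H$ and phase $\psi$ is a total charge $1$, shared equally among the points
\[
\left(Re^{\ii(\pm\psi+2\pi j)/M},\,H\right),\qquad j=0,\dots,M-1 .
\]
It has $M$ points if $\psi=0$, and $2M$ points otherwise. A crown is a combination, with positive coefficients, of a ring of phase $0$ and a ring of non-zero phase at a different height. It consists of $3M$ positive charges.
\end{definition}

The natural coordinates for such a configuration are the invariants
\begin{equation}
\label{eq:invariants}
w=\norm{\bx}^2,\qquad z,\qquad s=|\zeta|^2,\qquad v=\re \zeta^M .
\end{equation}
At points of space they obey the constraint $v^2\leq s^M$. The potential of a ring extends analytically beyond that constraint.

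\begin{lemma}
\label{lem:ring}
Near the origin, the potential of a ring equals $\G_{H,\psi}(w,z,s,v)$, where $\G_{H,\psi}$ is analytic in a full neighbourhood of $0\in\R^4$, jointly with $(H,\psi)$. The same formula holds if $\R^3$ is a coordinate subspace of $\R^d$ and $w$ is the squared norm in $\R^d$.

Give weight $2$ to $w,s$ and weight $1$ to $z,v$, and define $c_j>0$ by $(1-X)^{-p/2}=\sum_j c_jX^j$. Then, up to terms of weight at least $3$,
\begin{equation}
\label{eq:ring-expansion}
\begin{split}
\G_{H,\psi}={}&1+pHz+2c_MR^M\cos\psi\; v
-\frac p2 w+\frac{p(p+2)}{4}\left(R^2s+2H^2z^2\right)\\
&+2c_M(p+2M)HR^M\cos\psi\; zv+4c_{2M}R^{2M}\cos2\psi\; v^2+\dots
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
See section \ref{sec:proof-ring}.
\end{proof}

The potential of a crown is therefore $W(\bx)=\W(w,z,s,v)$, with $\W$ analytic near $0$. We flatten it by a factor $\eta>0$ and amplify it by $\eta^{-2}$. The function
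\begin{equation}
\label{eq:flat-crown}
\eta^{-2}W(\eta\bx)=\eta^{-2}\,\W(\eta^2w,\eta z,\eta^2s,\eta^Mv)
\end{equation}
is again the potential of $3M$ positive charges: the positions are divided by $\eta$ and the strengths by $\eta^{2+p}$. If we let $\eta\to0$ with $v$ fixed, the angular dependence is lost for $M\geq 3$. Instead we hold fixed the variable
\begin{equation}
\label{eq:u}
u=\gamma\,\eta^{M-1}v ,
\end{equation}
where $\gamma>0$ is a normalising constant. In the next statement the integer $m$ is only needed for section \ref{sec:higher}. For $\R^3$ one takes $m=1$, and the condition on $p$ is then just $p>0$.

\begin{proposition}[Flat limit of a crown]
\label{prop:crown}
Let $m\geq1$ and $p>2m-2$. For all $\alpha,\beta>0$ there are a crown and numbers $k,\gamma>0$ such that, with $\rho^2=r^2-z^2$,
\begin{equation}
\label{eq:crown-limit}
\eta^{-2}\left[\W\!\left(\eta^2r^2,\eta z,\frac{\eta^2\rho^2}{m},\frac{\eta u}{\gamma}\right)-\W(0)\right]
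=\frac{\alpha\rho^2+\beta z^2}{2}-\frac k2(z-u)^2+\eta\,\Rem .
\end{equation}
Here $\W$, $k$ and $\gamma$ depend analytically on $(\alpha,\beta)$, and $\Rem$ is analytic in $(r,z,u,\alpha,\beta,\eta)$ near every point with $\eta=0$. Moreover $\partial_s^2\W(0)>0>\partial_v^2\W(0)$.
\end{proposition}
\begin{proof}
See section \ref{sec:proof-crown}.
\end{proof}

\begin{example}
For $p=m=1$ the construction gives $k=2\alpha+\beta$, so that the limit is harmonic when $u$ is set to $0$. With $\alpha=\beta=1$ it is the function \eqref{eq:informal}.
\end{example}

\begin{remark}
\label{rem:remainder}
On a bounded region of space $u=O(\eta^{M-1})$, so the remainder $\eta\Rem$ may be far larger there than the terms involving $u$. We never compare these sizes. What we use is that the remainder is analytic in the same three coordinates, on a neighbourhood that does not shrink with $\eta$. Its effect will be compensated exactly by the other charges.
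\end{remark}

\section{Collinear charges in the flat limit}
\label{sec:needles}

The central part of the configuration lies on the $z$-axis. For a probability measure $\mu$ on $[-1,1]$, place the charge $d\mu(t)/p$ at height $\eps t$. The resulting potential is
\begin{equation}
\label{eq:multipole}
U_\eps[\mu](r,z)=\frac1p\int\left(r^2-2\eps tz+\eps^2t^2\right)^{-p/2}d\mu(t)
=\frac1p\sum_{j\geq0}\eps^j\,\frac{C_j(z/r)}{r^{p+j}}\int t^j\,d\mu(t)
\end{equation}
for $r>|\eps|$. Here the $C_j$ are the Gegenbauer polynomials, defined by $(1-2xX+X^2)^{-p/2}=\sum_jC_j(x)X^j$. The polynomial $C_j$ has degree $j$ and leading coefficient $2^jc_j>0$.

Expansion \eqref{eq:multipole} has the structure that drives the flat limits of \cite{df,batu}, with degree $j$ appearing at order $\eps^j$. To expose a high degree one must remove the lower ones, and positivity is an obstacle to this, since the even moments of $\mu$ cannot vanish unless $\mu=\delta_0$. We therefore expand around a positive measure whose terms of all degrees can be absorbed by a quadratic trap. Let $\mu_0$ be the probability measure on $[-1,1]$ with density proportional to
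\[
(1-t^2)^{(p+1)/2}.
\]

\begin{lemma}[A spheroid of critical points]
\label{lem:spheroid}
There are analytic functions $\alpha_\eps,\beta_\eps$ of $\eps$ near $0$, with $\alpha_0=\beta_0=1$, such that the gradient of
\[
U_\eps[\mu_0]+\tfrac12\left(\alpha_\eps\rho^2+\beta_\eps z^2\right)
\]
vanishes at every point with $\rho^2=(1-\eps^2)(1-z^2)$ and $|z|<1$.
\end{lemma}

For $p=1$ this is classical. A homogeneous spheroid has a quadratic interior potential, and by MacLaurin's theorem its exterior potential is that of a charge on its focal segment; see \cite{kl}. A direct proof for all $p$ is given in section \ref{sec:proof-spheroid}.

We now replace $\mu_0$ by $K$ atoms. After amplification by $\eps^{-2K}$ the change in potential follows the pattern found in \cite{batu}: the degrees below $2K$ are free, degree $2K$ is constrained, and the higher degrees vanish.

\begin{proposition}[Flat limit of $K$ collinear charges]
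\label{prop:needle}
There is a number $\kappa>0$ with the following property. Let $\bb^*\in\R^{2K-1}$. For $(\bb,\eps)$ near $(\bb^*,0)$ there is a probability measure $\mu_{\bb,\eps}$ on $[-1,1]$, consisting of exactly $K$ atoms, such that
\begin{equation}
\label{eq:needle-limit}
U_\eps[\mu_{\bb,\eps}]=U_\eps[\mu_0]+\eps^{2K}\,\Psi(r,z;\bb,\eps).
\end{equation}
The function $\Psi$ is analytic near $(1,0;\bb^*,0)$, and
\begin{equation}
\label{eq:Pb}
\Psi(1,z;\bb,0)=P_{\bb}(z):=\frac1p\left(\sum_{j=1}^{2K-1}b_jC_j(z)-\kappa\, C_{2K}(z)\right).
\end{equation}
\end{proposition}
\begin{proof}
Let $\pi_K$ be the monic orthogonal polynomial of degree $K$ for $\mu_0$. Its zeros are simple and lie in $(-1,1)$. They carry a measure $\mu_G$ with positive weights, the Gauss quadrature, which agrees with $\mu_0$ on polynomials of degree at most $2K-1$ \cite[\S\S 3.3--3.4]{szego}. Applying this to $t^{2K}-\pi_K^2$ gives
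\[
\int t^{2K}d\mu_G-\int t^{2K}d\mu_0=-\kappa,\qquad \kappa=\int\pi_K^2\,d\mu_0>0 .
\]

Consider the map that sends $K$ weights $\omega_i$ and $K$ nodes $t_i$ to the moments $\sum_i\omega_it_i^j$, $0\leq j\leq 2K-1$. A linear relation among the rows of its Jacobian is a polynomial $f$ of degree at most $2K-1$ with $f(t_i)=\omega_if'(t_i)=0$ for all $i$. At $\mu_G$ this forces $f=0$, so the map has an analytic local inverse. We use it to define $\mu_{\bb,\eps}$ by
\[
\int d\mu_{\bb,\eps}=1,\qquad
\int t^j\,d\mu_{\bb,\eps}=\int t^j\,d\mu_0+\eps^{2K-j}b_j\quad(1\leq j\leq2K-1).
\]
Then $\mu_{\bb,0}=\mu_G$. For small $\eps$ the weights remain positive, and the nodes remain distinct and in $(-1,1)$.

The difference $U_\eps[\mu_{\bb,\eps}]-U_\eps[\mu_0]$ is analytic in $(r,z,\bb,\eps)$. By \eqref{eq:multipole} it equals
\[
\frac{\eps^{2K}}{p}\left(\sum_{j=1}^{2K-1}b_j\frac{C_j(z/r)}{r^{p+j}}-\kappa\,\frac{C_{2K}(z/r)}{r^{p+2K}}\right)+O(\eps^{2K+1}).
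\]
Its quotient by $\eps^{2K}$ is therefore analytic and satisfies \eqref{eq:Pb}.
\end{proof}

\section{Perturbation of a curve of critical points}
\label{sec:reduction}

When a function with a curve of critical points is perturbed, the outcome is decided to first order by the values of the perturbation along the curve. The lemma below is the standard Lyapunov--Schmidt reduction. We state it with parameters, because we need the analytic dependence on them.

\begin{lemma}
\label{lem:reduction}
Let $F(\by,u;\xi)$ and $F_1(\by,u;\xi)$ be analytic near $(\by_0,0;\xi_0)$, where $\by\in\R^2$, $u\in\R$ and $\xi$ is a finite-dimensional parameter. Assume that
\begin{enumerate}
\item $\nabla^2_{\by}F(\by_0,0;\xi_0)$ is invertible;
\item there is an analytic map $\Gamma(u;\xi)$, with $\Gamma(0;\xi_0)=\by_0$, such that $\nabla_{\by,u}F$ vanishes at every point $(\Gamma(u;\xi),u;\xi)$.
\end{enumerate}
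Then there are functions $Y(u;\xi,\lambda)$ and $G(u;\xi,\lambda)$, analytic near $(0;\xi_0,0)$, with
\begin{equation}
\label{eq:reduced}
Y(u;\xi,0)=\Gamma(u;\xi),\qquad G(u;\xi,0)=\frac{d}{du}F_1(\Gamma(u;\xi),u;\xi),
\end{equation}
and with the following property. Whenever $G(u;\xi,\lambda)=0$, the point $(Y,u)$ is critical for $F+\lambda F_1$, and the Hessian there is congruent to the direct sum of $\nabla_{\by}^2(F+\lambda F_1)$ and the scalar $\lambda\,\partial_uG$.
\end{lemma}
\begin{proof}
By the implicit function theorem, the equation $\nabla_{\by}(F+\lambda F_1)=0$ has a locally unique solution $\by=Y(u;\xi,\lambda)$, which is analytic. Uniqueness gives $Y=\Gamma$ at $\lambda=0$. Put
\[
\varphi(u;\xi,\lambda)=(F+\lambda F_1)(Y,u;\xi).
\]
Since the $\by$-gradient vanishes at $Y$, we have $\partial_u\varphi=(\partial_uF+\lambda\partial_uF_1)(Y,u;\xi)$ and $\partial_\lambda\varphi=F_1(Y,u;\xi)$. The first expression is zero at $\lambda=0$, so $\partial_u\varphi=\lambda G$ with $G$ analytic. At $\lambda=0$ we get $G=\partial_u\partial_\lambda\varphi$, which is \eqref{eq:reduced}. A zero of $G$ makes the full gradient vanish. Finally, differentiating the equation for $Y$ shows that $\partial_u^2\varphi=\lambda\,\partial_uG$ is the Schur complement of the $\by$-block in the full Hessian.
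\end{proof}

\section{Main result in dimension three}
\label{sec:main}

Surrounding the $K$ collinear charges by a crown multiplies their $2K-1$ critical points by the order $2M$ of the symmetry group.

\begin{theorem}
\label{thm:main}
Let $p>0$, $M\geq2$ and $K\geq1$. There is a configuration of $3M+K$ positive charges in $\R^3$ whose potential \eqref{eq:potential} has at least
\[
2M(2K-1)
\]
non-degenerate equilibria. Of these, $2MK$ have index $2$ and $2M(K-1)$ have index $1$.
\end{theorem}
\begin{proof}
We outline the argument here and carry it out in section \ref{sec:proof-main}. Proposition \ref{prop:crown} provides a crown whose flat limit contains the trap of lemma \ref{lem:spheroid}. Together with $\mu_0$, this limit has a curve of critical points in the coordinates $(r,z,u)$. By proposition \ref{prop:needle} and lemma \ref{lem:reduction}, the critical points of the true potential near this curve are given by the zeros of an analytic function of $u$ that tends to $P_{\bb}'$. We choose $\bb$ so that this function vanishes at $2K-1$ prescribed values of $u$, all small enough to be attained in space. Each of them accounts for $2M$ equilibria.
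\end{proof}

\begin{corollary}
\label{cor:quadratic}
For every $p>0$ and every $n\geq10$,
\[
N_{3,p}(n)\geq\frac{(n+2)(n-3)}{3}.
\]
\end{corollary}
\begin{proof}
Let $M$ be the integer nearest to $(2n-1)/12$, and let $K=n-3M$. Since $2n-1$ is odd, $|12M-(2n-1)|\leq5$. It follows that $M\geq2$ and $K\geq1$, and
\[
2M(2K-1)=\frac{(2n-1)^2-\bigl(12M-(2n-1)\bigr)^2}{12}\geq\frac{(2n-1)^2-25}{12}=\frac{(n+2)(n-3)}{3}.\qedhere
\]
\end{proof}

\begin{example}
The bound exceeds $10n-26$ for all $n\geq29$. For $n=101$, the choice $M=17$, $K=50$ gives $3366$ equilibria, against $984$ in \cite{abk}.
\end{example}

\begin{remark}
Maxwell's problem is usually posed for potentials all of whose equilibria are non-degenerate. This can be arranged as in \cite{abk}. Our charges are not coplanar, so the vectors $\bx-\ba_i$ always span $\R^3$, and $(q_1,\dots,q_n,\bx)\mapsto\nabla V(\bx)$ is a submersion. By parametric transversality, almost every choice of strengths gives only non-degenerate equilibria. Those of theorem \ref{thm:main} survive a sufficiently small change of the strengths.
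\end{remark}

\section{Results in higher dimensions}
\label{sec:higher}

In $\R^{2m+1}=\C^m\times\R$ there is room for $m$ crowns around the same axis, and each contributes a factor $2M$.

\begin{theorem}
\label{thm:higher}
Let $m\geq1$, $d\geq2m+1$ and $p>2m-2$. For all $M\geq2$ and $K\geq1$,
\[
N_{d,p}(3mM+K)\geq(2M)^m(2K-1).
\]
\end{theorem}
\begin{proof}
The argument, given in section \ref{sec:proof-higher}, reuses the critical points found for theorem \ref{thm:main}. The additional work is to check non-degeneracy in the new directions.
\end{proof}

\begin{corollary}[Newtonian potentials]
\label{cor:newton}
Let $d\geq3$ and $m=\lceil d/2\rceil-1$. Then
\[
\liminf_{n\to\infty}\frac{N_{d,d-2}(n)}{n^{\lceil d/2\rceil}}\geq\frac{2^{m+1}}{3^m(m+1)^{m+1}} .
\]
\end{corollary}
\begin{proof}
We have $d\geq2m+1$, and hence $p=d-2>2m-2$. Apply theorem \ref{thm:higher} with $M=\lfloor n/(3m+3)\rfloor$ and $K=n-3mM\geq n/(m+1)$.
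\end{proof}

Thus the order of growth that Voronoi diagrams suggest for $p\to\infty$ is already reached at the Newtonian exponent.

\section{Conclusion}
\label{sec:conclusion}

Positive charges in $\R^3$ can have quadratically many equilibria, so any upper bound that replaces Maxwell's must be at least quadratic. The flat limit makes this possible by turning each parameter of the axial charges into a free polynomial coefficient. Axial charges are fixed by the symmetry group, while the equilibria they create are not, and so one charge pays for $4M$ equilibria.

Our results are lower bounds only. We do not determine the order of growth of $N_{3,1}(n)$, and since our constant is $1/3$, we do not decide whether positive charges can exceed $(n-1)^2$ for all large $n$. It is natural to ask whether the exponent in corollary \ref{cor:newton} is the true one.

The charges we use are also very unequal, and we give no explicit value for the small parameter $\eps$. The proof does not apply to unit charges, and we do not know whether they too can have quadratically many equilibria.

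\section{Appendix}

\subsection{Proof of lemma \ref{lem:ring}}
\label{sec:proof-ring}

Put $E=1+w-2Hz$. For $\ba=(Re^{\ii\phi},H)$ we have, in any ambient dimension,
\[
\norm{\bx-\ba}^2=E-R\left(\zeta e^{-\ii\phi}+\bar\zeta e^{\ii\phi}\right).
\]
Hence, for small $\bx$,
\[
\norm{\bx-\ba}^{-p}=\sum_{j\geq0}c_jR^jE^{-p/2-j}\left(\zeta e^{-\ii\phi}+\bar\zeta e^{\ii\phi}\right)^j .
\]
The average of $e^{\ii N\phi}$ over the angles of the ring is $\cos l\psi$ if $N=\pm lM$, and is $0$ if $M$ does not divide $N$. Moreover $\re\zeta^{lM}=T_l(s,v)$, where the polynomials $T_l$ are defined by
\[
T_0=1,\qquad T_1=v,\qquad T_{l+1}=2vT_l-s^MT_{l-1}.
\]
The binomial theorem now shows that the potential of the ring is
\begin{equation}
\label{eq:ring-series}
\G_{H,\psi}=\sum_{i,l\geq0}e_l\,c_j\binom{j}{i}R^jE^{-p/2-j}\cos(l\psi)\,s^i\,T_l(s,v),\qquad j=2i+lM,
\end{equation}
with $e_0=1$ and $e_l=2$ for $l\geq1$.

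Regard $w,z,s,v$ as independent complex variables with $|w|,|z|\leq\delta$, $|s|\leq\delta^2$ and $|v|\leq\delta^M$, where $\delta=1/100$. Let $(H,\psi)$ range over a complex neighbourhood of a given real value, so small that $|H|<1$, $|R|\leq2$ and $|\cos l\psi|\leq2^l$ for all $l$. Then $|E-1|\leq1/2$, and the recurrence gives $|T_l|\leq(3\delta^M)^l$ by induction. Since $l\leq j$, each term of \eqref{eq:ring-series} has modulus at most $2^{1+p/2}c_j(48\delta)^j$. There are at most $j+1$ terms for each $j$, and $c_j$ grows at most polynomially. The series thus converges uniformly, and its sum is jointly analytic.

Every monomial of $s^iT_l$ has weight at least $2i+l$. Terms of weight at most $2$ therefore come only from $(i,l)=(0,0),(1,0),(0,1),(0,2)$. We use $c_1=p/2$, $c_2=p(p+2)/8$ and $T_2=2v^2-s^M$, where $s^M$ has weight at least $4$. The four contributions are, in that order,
\begin{gather*}
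1+pHz-\frac p2w+\frac{p(p+2)}2H^2z^2,\qquad \frac{p(p+2)}4R^2s,\\
2c_MR^M\cos\psi\;v\,\bigl(1+(p+2M)Hz\bigr),\qquad 4c_{2M}R^{2M}\cos2\psi\;v^2 .
\end{gather*}
Their sum is \eqref{eq:ring-expansion}. \qed

\subsection{Proof of proposition \ref{prop:crown}}
\label{sec:proof-crown}

\subsubsection{A family of crowns with no linear terms}

Let $\sigma=p+2-2m>0$ and $h=\sqrt{\sigma/(p+2)}\in(0,1)$. For $0<\tau<1$ define
\[
R_1=\sqrt{1-h^2},\qquad R_2=\sqrt{1-\tau^2h^2},\qquad \chi=(R_1/R_2)^M\in(0,1),
\]
and let $\psi\in(\pi/2,\pi)$ be given by $\cos\psi=-\tau\chi$. Consider the crown with potential
\[
\W_\tau=\frac{\tau\,\G_{h,0}+\G_{-\tau h,\psi}}{1+\tau}.
\]
By \eqref{eq:ring-expansion}, its coefficients of $z$ and of $v$ are proportional to $\tau h-\tau h$ and to $\tau R_1^M+R_2^M\cos\psi$. Both vanish. The weighted mean of $H^2$ over the two rings is $\tau h^2$, so the part of $\W_\tau$ of weight $2$ is
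\begin{equation}
\label{eq:weight-two}
-\frac p2w+\frac{p(p+2)}4\left((1-\tau h^2)s+2\tau h^2z^2\right)+Bzv-\frac D2v^2,
\end{equation}
where, using $\cos2\psi=2\tau^2\chi^2-1$,
\[
B=2c_M(p+2M)\,\tau hR_1^M,\qquad
D=\frac{8c_{2M}R_2^{2M}}{1+\tau}\left(1-\tau(1+2\tau)\chi^2\right).
\]
The number $\chi$ increases with $\tau$ and tends to $1$ as $\tau\to1$. Hence $\tau(1+2\tau)\chi^2$ increases from $0$ to $3$, and equals $1$ at a unique $\tau_*\in(0,1)$. From now on $0<\tau<\tau_*$, so that $B>0$ and $D>0$.

Substitute $w=\rho^2+z^2$ and $s=\rho^2/m$ in \eqref{eq:weight-two}, and complete the square. With $\gamma=D/B$ the result is
\begin{equation}
\label{eq:square}
\frac{A_\rho}2\,\rho^2+\frac12\left(A_z+\frac{B^2}D\right)z^2-\frac{B^2}{2D}(z-\gamma v)^2,
\qquad A_\rho=\frac{p\sigma}{2m}(1-\tau),\quad A_z=p\sigma\tau-p .
\end{equation}

\subsubsection{Matching the trap}

We have
\[
\frac{B^2}{D}=\frac{c_M^2(p+2M)^2h^2}{2c_{2M}}\cdot\frac{\tau^2(1+\tau)\chi^2}{1-\tau(1+2\tau)\chi^2}.
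\]
This has a positive derivative on $(0,\tau_*)$, and runs from $0$ to $+\infty$. Consequently the function
\[
\tau\mapsto A_z+\frac{B^2}D-\frac\beta\alpha A_\rho
\]
has a positive derivative, a negative limit at $0$, and the limit $+\infty$ at $\tau_*$. It has a unique zero $\tau$, which is analytic in $(\alpha,\beta)$ by the implicit function theorem. For this $\tau$ set
\[
\W=\frac{\alpha}{A_\rho}\W_\tau,\qquad k=\frac{\alpha B^2}{A_\rho D}>0 .
\]
Since $A_\rho>0$, the function $\W$ is the potential of a crown.

The square bracket in \eqref{eq:crown-limit} is analytic in all its variables near $\eta=0$, and terms of weight $j$ in $\W$ contribute to it at order $\eta^j$. Its coefficients of $\eta^0$ and $\eta^1$ vanish. By \eqref{eq:square}, its coefficient of $\eta^2$ is $\frac12(\alpha\rho^2+\beta z^2)-\frac k2(z-u)^2$. This proves \eqref{eq:crown-limit} with an analytic remainder.

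It remains to check the two signs. First, $\partial_v^2\W(0)=-\alpha D/A_\rho<0$. Next, by \eqref{eq:ring-series}, the coefficient of $s^2$ in $\G_{H,\psi}$ is $6c_4R^4$ if $M\geq3$, and $c_4R^4(6-2\cos2\psi)$ if $M=2$. It is positive in both cases, so $\partial_s^2\W(0)>0$. \qed

\subsection{Proof of lemma \ref{lem:spheroid}}
\label{sec:proof-spheroid}

Let $|\eps|<1$ and $\nu=p/2+1$. The squared distance from a point of the spheroid at height $z$ to the point of the axis at height $\eps t$ is
\[
S(z,t)=(1-\eps^2)(1-z^2)+(z-\eps t)^2=1-\eps^2+\eps^2(z^2+t^2)-2\eps zt .
\]
It is positive for $|z|<1$, and it is symmetric in $z$ and $t$ (a case of Ivory's lemma). Put
\[
I_j(z)=\int t^j\,S(z,t)^{-\nu}\,d\mu_0(t),\qquad j=0,1 .
\]
In the coordinates $(\rho,z)$, the gradient of $U=U_\eps[\mu_0]$ on the spheroid is given by
\begin{equation}
\label{eq:gradient}
\partial_\rho U=-\rho\, I_0(z),\qquad \partial_zU=-zI_0(z)+\eps I_1(z).
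\end{equation}
We show that $I_0$ is constant and that $I_1$ is linear.

Let $L_t=(1-t^2)\partial_t^2-(2\nu+1)t\,\partial_t$. We have
\[
\partial_tS=2\eps(\eps t-z),\qquad \partial_t^2S=2\eps^2,\qquad (\partial_tS)^2=4\eps^2\left(S-(1-\eps^2)(1-z^2)\right),
\]
and therefore
\[
L_tS^{-\nu}=2\nu(2\nu+1)\,\eps(\eps-zt)\,S^{-\nu-1}-4\nu(\nu+1)\,\eps^2(1-\eps^2)(1-z^2)(1-t^2)\,S^{-\nu-2}.
\]
The right-hand side is symmetric in $z$ and $t$, so $L_tS^{-\nu}=L_zS^{-\nu}$.

The density of $\mu_0$ is proportional to $(1-t^2)^{\nu-1/2}$, and
\[
(1-t^2)^{\nu-1/2}L_tf=\partial_t\left((1-t^2)^{\nu+1/2}\,\partial_tf\right).
\]
Integration by parts produces no boundary terms, so $L_t$ is symmetric with respect to $\mu_0$ on smooth functions on $[-1,1]$. Since $L_t1=0$ and $L_tt=-(2\nu+1)t$, we obtain
\[
L_zI_0=0,\qquad L_zI_1=-(2\nu+1)I_1\qquad\text{on }(-1,1).
\]
Because $\mu_0$ is even and $S(-z,-t)=S(z,t)$, the function $I_0$ is even and $I_1$ is odd. Thus $I_0-I_0(0)$ and $I_1-I_1'(0)z$ solve these two regular second-order equations with zero value and zero derivative at $z=0$. Both vanish identically.

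By \eqref{eq:gradient}, the lemma holds with $\alpha_\eps=I_0(0)$ and $\beta_\eps=I_0(0)-\eps I_1'(0)$. These are analytic in $\eps$, and equal $1$ at $\eps=0$. \qed

\subsection{Proof of theorem \ref{thm:main}}
\label{sec:proof-main}

The first two steps are valid for any $m\geq1$ with $p>2m-2$, and will be used again in section \ref{sec:proof-higher}. The last step takes $m=1$.

\subsubsection{Reduction to one variable}
\label{sec:step-one}

Since $C_j$ has degree exactly $j$, the map
\begin{equation}
\label{eq:jet}
\bb\mapsto\left(P_{\bb}'(0),P_{\bb}''(0),\dots,P_{\bb}^{(2K-1)}(0)\right)
\end{equation}
is an affine bijection of $\R^{2K-1}$. Let $\bb^*$ be the point that it sends to $0$. Note also that $P_{\bb}^{(2K)}$ is a negative constant, independent of $\bb$.

Take the crown of proposition \ref{prop:crown} for the values $(\alpha_\eps,\beta_\eps)$ of lemma \ref{lem:spheroid}, and write $\W_\eps,k_\eps,\gamma_\eps$ for its data. They are analytic in $\eps$. We tie the two flat limits together by setting
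\[
\eta=\eps^{2K+1}.
\]
With $\rho^2=r^2-z^2$, define
\begin{align*}
F(r,z,u;\eps)&=U_\eps[\mu_0](r,z)+\frac{\alpha_\eps\rho^2+\beta_\eps z^2}{2}-\frac{k_\eps}2(z-u)^2,\\
F_1(r,z,u;\bb,\eps)&=\Psi(r,z;\bb,\eps)+\eps\,\Rem(r,z,u,\alpha_\eps,\beta_\eps,\eps^{2K+1}).
\end{align*}
Both are analytic near $(r,z,u)=(1,0,0)$, $(\bb,\eps)=(\bb^*,0)$. By \eqref{eq:crown-limit} and \eqref{eq:needle-limit}, for small $\eps>0$ we have the exact identity
\begin{equation}
\label{eq:Phi}
\Phi:=F+\eps^{2K}F_1=U_\eps[\mu_{\bb,\eps}](r,z)+\eta^{-2}\left[\W_\eps\!\left(\eta^2r^2,\eta z,\frac{\eta^2\rho^2}{m},\frac{\eta u}{\gamma_\eps}\right)-\W_\eps(0)\right].
\end{equation}

We apply lemma \ref{lem:reduction} with $\by=(r,z)$ and $\xi=(\bb,\eps)$. At $\eps=0$,
\[
F=\frac{r^{-p}}p+\frac{r^2}2-\frac{k_0}2(z-u)^2 ,
\]
whose Hessian in $(r,z)$ at $(1,0,0)$ is $\diag(p+2,-k_0)$. This matrix is invertible and has index $1$. Since $(r,z)$ and $(\rho,z)$ are equivalent coordinates for $\rho>0$, lemma \ref{lem:spheroid} shows that the full gradient of $F$ vanishes along
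\[
(r,z)=\Gamma(u;\eps)=\left(\sqrt{1-\eps^2+\eps^2u^2},\;u\right).
\]
Both hypotheses hold. Let $Y$ and $G$ be the resulting functions, and put
\[
g(u;\bb,\eps)=G\left(u;(\bb,\eps),\eps^{2K}\right).
\]
This is analytic near $(0;\bb^*,0)$. As $\Gamma(u;0)=(1,u)$, equations \eqref{eq:reduced} and \eqref{eq:Pb} give
\begin{equation}
\label{eq:g-limit}
g(u;\bb,0)=P_{\bb}'(u).
\end{equation}

\subsubsection{Prescribing the zeros}
\label{sec:step-two}

We now make $g$ vanish at the points
\[
u_j=j\,\eta^M,\qquad j=1,\dots,2K-1 .
\]
These points coalesce as $\eps\to0$, so we express the conditions through divided differences in $u$. By the Hermite--Genocchi formula (see \cite{deboor}),
\begin{equation}
\label{eq:genocchi}
g[x_1,\dots,x_j]=\frac1{(j-1)!}\int\partial_u^{j-1}g\left(t_1x_1+\dots+t_jx_j;\bb,\eps\right)dt ,
\end{equation}
where $dt$ is the uniform probability measure on the simplex $\{t_i\geq0,\ \sum t_i=1\}$. Hence the functions
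\[
\Delta_j(\bb,\eps)=g[u_1,\dots,u_j],\qquad j=1,\dots,2K-1,
\]
are analytic near $(\bb^*,0)$. By \eqref{eq:g-limit}, $\Delta_j(\bb,0)=P_{\bb}^{(j)}(0)/(j-1)!$. In view of \eqref{eq:jet}, they all vanish at $(\bb^*,0)$, and their Jacobian in $\bb$ is invertible there. The implicit function theorem gives an analytic $\bb(\eps)$, with $\bb(0)=\bb^*$, for which all the $\Delta_j$ vanish.

Take $\bb=\bb(\eps)$, with $\eps>0$ small. Newton's interpolation formula reduces to
\[
g(u)=g[u_1,\dots,u_{2K-1},u]\prod_{j=1}^{2K-1}(u-u_j).
\]
The first factor is negative for small $u$ and $\eps$, by \eqref{eq:genocchi} and because $\partial_u^{2K-1}g(0;\bb^*,0)=P_{\bb^*}^{(2K)}<0$. So each $u_j$ is a simple zero of $g$, and $\partial_ug(u_j)$ has the sign of $(-1)^j$.

By lemma \ref{lem:reduction}, the function $\Phi$ has $2K-1$ non-degenerate critical points
\begin{equation}
\label{eq:critical}
(r_j,z_j,u_j),\qquad u_j=j\eta^M,\qquad (r_j,z_j)\to(1,0)\ \text{ as }\eps\to0 .
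\end{equation}
Their index is $2$ for the $K$ odd values of $j$, and $1$ for the $K-1$ even values. We write $\rho_j=(r_j^2-z_j^2)^{1/2}$, so that $\rho_j\to1$.

\subsubsection{Return to physical space}
\label{sec:step-three}

Let $m=1$. The configuration consists of the $K$ axial charges given by $\mu_{\bb(\eps),\eps}$ and the $3M$ charges of the flattened crown \eqref{eq:flat-crown}. All are positive. They are distinct, because the former lie within distance $\eps$ of the origin and the latter at distance $1/\eta$. By \eqref{eq:flat-crown}, \eqref{eq:u} and \eqref{eq:Phi}, near the circle $\{\rho=1,\ z=0\}$ their potential is
\[
V=\Phi\circ\Pi+\text{const},\qquad \Pi(\bx)=\left(r,\;z,\;\gamma_\eps\eta^{M-1}\rho^M\cos M\theta\right).
\]
A point is sent by $\Pi$ to $(r_j,z_j,u_j)$ exactly when $\rho=\rho_j$, $z=z_j$ and
\[
\cos M\theta=\frac{j\,\eta}{\gamma_\eps\,\rho_j^M}.
\]
For small $\eps>0$ the right-hand side lies in $(0,1)$ for every $j\leq 2K-1$. There are then $2M$ solutions $\theta$ modulo $2\pi$, and $\sin M\theta\neq0$ at each of them. At these points $\Pi$ is a local diffeomorphism, so they are non-degenerate equilibria of $V$, with the same index as $(r_j,z_j,u_j)$. Different values of $j$ give different points, since the $u_j$ are distinct. This yields $2MK$ equilibria of index $2$ and $2M(K-1)$ of index $1$. \qed

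\subsection{Proof of theorem \ref{thm:higher}}
\label{sec:proof-higher}

It is enough to treat $d=2m+1$. Indeed, suppose that the charges lie in a linear subspace of $\R^d$, and let $\bx$ be a point of that subspace. The normal derivatives of $V$ vanish at $\bx$, and so do the mixed tangential-normal second derivatives. The normal block of the Hessian is $-p\sum_iq_i\norm{\bx-\ba_i}^{-p-2}$ times the identity. Non-degenerate equilibria within the subspace are therefore non-degenerate equilibria in $\R^d$.

Write $\bx=(\zeta_1,\dots,\zeta_m,z)$, and set
\[
s_i=|\zeta_i|^2,\qquad v_i=\re\zeta_i^M,\qquad w=r^2=s_1+\dots+s_m+z^2 .
\]
Take the axial charges and the crown obtained in sections \ref{sec:step-one} and \ref{sec:step-two} for this value of $m$. Place a copy of the flattened crown, with its strengths divided by $m$, in each of the coordinate subspaces $(\zeta_i,z)$. No charge of a crown lies on the axis, so we obtain $3mM+K$ distinct positive charges. By lemma \ref{lem:ring}, their potential near the unit sphere is
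\[
\V(s_1,v_1,\dots,s_m,v_m,z)=U_\eps[\mu_{\bb,\eps}](\sqrt w,z)+\frac1{m\eta^2}\sum_{i=1}^m\W_\eps\left(\eta^2w,\eta z,\eta^2s_i,\eta^Mv_i\right).
\]
We regard $\V$ as a function of $2m+1$ independent variables. It is invariant under permutations of the pairs $(s_i,v_i)$. Split the space of these variables as $X\oplus X'$, where
\[
X=\{s_1=\dots=s_m,\ v_1=\dots=v_m\},\qquad X'=\Bigl\{z=0,\ \sum_is_i=\sum_iv_i=0\Bigr\}.
\]
On $X$, use the coordinates $(r,z,u)$ given by $s_i=(r^2-z^2)/m$ and $u=\gamma_\eps\eta^{M-1}v_i$. By \eqref{eq:Phi}, the restriction of $\V$ to $X$ is $\Phi$ plus a constant. It has the $2K-1$ non-degenerate critical points \eqref{eq:critical}. Fix one of them.

Every vector of $X'$ averages to zero over the permutations, so every invariant linear form vanishes on $X'$. This applies to the differential of $\V$, and the point is therefore critical for $\V$ (an instance of symmetric criticality \cite{palais}). It also applies to $\nabla^2\V(e,\cdot)$ for each $e\in X$, so the Hessian is block diagonal with respect to $X\oplus X'$.

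Displacements in $X'$ change neither $w$ nor $z$. The block on $X'$ is thus the direct sum of $m-1$ copies of
\[
\frac1{m\eta^2}
\begin{pmatrix}
\eta^4\,\partial_s^2\W_\eps & \eta^{M+2}\,\partial_s\partial_v\W_\eps\\
\eta^{M+2}\,\partial_s\partial_v\W_\eps & \eta^{2M}\,\partial_v^2\W_\eps
\end{pmatrix},
\]
with the derivatives evaluated at a point that tends to $0$ with $\eps$. By the last assertion of proposition \ref{prop:crown}, the diagonal entries have opposite signs for small $\eps>0$, so the determinant is negative. Hence all $2K-1$ points are non-degenerate critical points of $\V$.

The $j$-th point has $s_i=\rho_j^2/m$ and $v_i=j\eta/\gamma_\eps$ for every $i$. For small $\eps>0$ we have $0<v_i<s_i^{M/2}$. As in section \ref{sec:step-three}, each $\zeta_i$ can then be chosen in $2M$ ways, and $\zeta_i\mapsto(s_i,v_i)$ is a local diffeomorphism at each choice. The choices for different $i$ are independent, which gives $(2M)^m(2K-1)$ distinct non-degenerate equilibria. \qed

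\end{document}
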